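\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[plainpages,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}

\theoremstyle{definition}
\newtheorem{rk}[subsection]{Remark}

\numberwithin{equation}{section}
\newcommand{\A}{{\mathcal A}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Special members of pencils and Milnor monodromy]
{On the special members of a pencil of plane curves and the Milnor monodromy of line arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Combining a local study of base points with a count of inflection points, we show that a pencil of plane curves of degree at least two with irreducible general member has at most four members whose reduced components are all lines. This bound is sharp. We also show that, under a condition on the other special members, a special member is a union of lines as soon as its non-linear components have large multiplicities. It follows that for any essential complex line arrangement the eigenvalue $-1$ of the monodromy on $H^1(F,\C)$ has multiplicity at most two, where $F$ is the Milnor fiber, and that $F$ dominates a curve of genus at least three only for the Hesse arrangement. Moreover, the group governing a family of translated components of the characteristic variety has order at most four, unless the corresponding pencil comes from a multinet.
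\end{abstract}

\maketitle

\section{Introduction}

Let $\A:f=0$ be an arrangement of $d$ lines in the complex projective plane $\PP^2$, with complement $U$. We assume that $\A$ is essential, i.e. that its lines are not concurrent. The Milnor fiber $F$ is the surface $f=1$ in $\C^3$. Multiplication by $\exp(2\pi i/d)$ defines the monodromy $h:F\to F$, and hence an operator
$$h^1:H^1(F,\C)\to H^1(F,\C),$$
whose eigenspaces are denoted by $H^1(F,\C)_\lambda$. Taking a general plane section reduces the study of $h^1$ for arrangements of higher rank to this case.

For the complex reflection arrangements, $h^1$ was determined by M\u acinic, Papadima and Popescu \cite{MPP}, by Dimca \cite{Dref}, and for the last group $G_{31}$ by Dimca and Sticlaru \cite{DSt}. In the irreducible cases of rank at least three, the eigenvalues $\lambda\ne1$ have order at most $4$ and multiplicity at most $2$. The main question is how much of this remains true for an arbitrary arrangement, see Papadima and Suciu \cite{PS}. Concerning the orders, Xie, Yu and Zheng have recently proved the following, see \cite[Theorem 1.6]{XYZ}:
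\begin{equation}
\label{eqXYZ}
\text{for an essential $\A$, every eigenvalue of $h^1$ has order at most $5$.}
\end{equation}

In this note we study the main known source of eigenvalues, namely the pencils of curves. Let $\cP$ be a pencil of plane curves of degree $k\geq2$ which is \emph{primitive}, i.e. whose general member is irreducible. A member of $\cP$ is \emph{completely reducible} if all its components are lines. Pencils with three or more such members correspond to multinets \cite{FY}. There are at most four such members, by the work of Pereira and Yuzvinsky \cite{PY}, Stipins \cite{St} and Yuzvinsky \cite{Y}. Four occur in the \emph{Hesse pencil}, spanned by $x^3+y^3+z^3$ and $xyz$, and their twelve lines form the \emph{Hesse arrangement}.

However, a map from $F$ to a curve, or a translated component of the characteristic variety of $U$, leads to members of a more general kind, see \cite{CL,Dpen}. Following Yuzvinsky \cite{Y}, we call a member \emph{special} if each of its non-linear components has multiplicity at least two. Its \emph{index} $\mu\in\{2,3,\dots,\infty\}$ is the smallest multiplicity of a non-linear component, so that $\mu=\infty$ means completely reducible. The special members were studied in \cite{Y} together with the completely reducible ones, but to our knowledge the optimal bound for their number was not known. We prove the following result, with no assumption on the base locus or on the degrees of the components.

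\begin{thm}
\label{thmmain}
Let $\cP$ be a primitive pencil of plane curves of degree $k\geq2$, and let $F_1,\dots,F_j$ be distinct special members of $\cP$, of indices $\mu_1,\dots,\mu_j$.
\begin{enumerate}
\item[(i)] One has $j\leq4$.
\item[(ii)] If $j=4$ and no index is equal to $2$, then $\cP$ is the Hesse pencil, up to a projective transformation.
\item[(iii)] If $\delta=j-2-\sum_{i<j}1/\mu_i$ is positive, then either $F_j$ is completely reducible or $\mu_j\leq4/\delta$.
\end{enumerate}
\end{thm}

For the Milnor fiber this has the following consequences.

\begin{thm}
\label{thmMilnor}
Let $\A$ be an essential line arrangement with Milnor fiber $F$.
\begin{enumerate}
\item[(i)] The eigenspace $H^1(F,\C)_{-1}$ has dimension $0$ or $2$. Equivalently, a smooth model of a double plane branched along non-concurrent lines has irregularity at most one.
\item[(ii)] Suppose that $F$ dominates a smooth projective curve of genus $g\geq2$. Then either $\A$ is the Hesse arrangement, or $g=2$ and $h^1$ has an eigenvalue of order $5$.
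\end{enumerate}
In particular, $F$ dominates a curve of genus at least $3$ if and only if $\A$ is the Hesse arrangement. When $5$ does not divide $d$, the same holds with $2$ in place of $3$.
\end{thm}

The Hesse arrangement attains the bound in (i).

Recall now from Arapura \cite{Ar} that any positive dimensional component of the first characteristic variety of $U$ is a translate of a torus $\Psi^*H^1(S,\C^*)$. Here $S$ is the complement of at least two points in $\PP^1$, and $\Psi:U\to S$ is a surjective morphism with connected general fiber. By Dimca \cite{Dchar,Dpen}, the translates that occur are parametrized by characters of the finite group
$$T(\Psi)\simeq\bigoplus_{c\in S}\Z/m_c\Z,$$
where $m_c$ is the greatest common divisor of the multiplicities in the fiber of $\Psi$ over $c$. This group can be arbitrarily large, as one sees by deleting a line from the full monomial arrangements \cite{Co}. We show that such examples can only come from multinets.

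\begin{thm}
\label{thmtrans}
Let $\Psi:U\to S$ be as above. Then $\Psi$ has at most two multiple fibers, and the closure of any fiber with $m_c\geq5$ is a union of lines. If $|T(\Psi)|\geq5$, then the pencil defining $\Psi$ has at least three completely reducible members, and so it is the pencil of a multinet.
\end{thm}

Our results do not settle the conjecture of Papadima and Suciu. In particular, we do not exclude the eigenvalues of order $5$, and we do not decide whether $-1$ is an eigenvalue only for the Hesse arrangement, see Remark \ref{rkopen}.

In the second section we show that, near a base point, the special members force the pencil to be composed with the pencil of lines through that point, up to a high order. The divisibility behind this goes back to Darboux, and is also used in \cite{PY,Y}.

In the third section we deduce that a non-linear component of a special member has too many inflection points, unless it passes through a base point of a very restricted type. The use of Hessians in this subject is due to \cite{PY,St}. The new point is to apply them to a single multiple component, whose degree then drops out of the estimate.

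In the fourth section we prove Theorem \ref{thmmain}. The completely reducible case, to which it is reduced, is treated with the balanced Hermitian metrics used by de Borbon and Panov in \cite{dBP}. The last section contains the proofs of Theorems \ref{thmMilnor} and \ref{thmtrans}.

\section{The pencil near a base point}

We use the same letter for a member of $\cP$ and for its equation. Choose generators $P,Q$ of $\cP$, with $Q$ general, and write $F_i=P-\tau_iQ$ and $\Psi=P/Q$. In this section and in the next one we assume that
\begin{equation}
\label{eqhyp}
\sum_{i=1}^j\Big(1-\frac1{\mu_i}\Big)>2.
\end{equation}
Let $N_i$ be the product of the distinct non-linear irreducible factors of $F_i$. Thus $N_i=1$ if $\mu_i=\infty$, and $N_i^{\mu_i}$ divides $F_i$ otherwise.

Let $p$ be a base point of $\cP$. Denote by $a=a_p$ the multiplicity at $p$ of the general member, and by $\nu_i$ the multiplicity of $N_i$ at $p$. We set
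\begin{equation}
\label{eqbeta}
\beta_p=(j-2)a-\sum_{i=1}^j\nu_i.
\end{equation}
Take affine coordinates $x,y$ centered at $p$, and consider on the blow-up of $p$ the chart $(x,t)$ given by $y=xt$.

\begin{prop}
\label{proplocal}
With the above notation, the following hold.
\begin{enumerate}
\item[(i)] The homogeneous parts $P_a,Q_a$ of degree $a$ of $P$ and $Q$ at $p$ have no common zero on $\PP^1$. In particular, every member of $\cP$ has multiplicity $a$ at $p$.
\item[(ii)] One has $\nu_i\leq a/\mu_i$ for all $i$. Moreover $\sum(\mu_i-1)\nu_i\leq2a-2$, the sum being over the members of finite index.
\item[(iii)] Near any point of the exceptional curve $x=0$ where $\Psi$ is finite, the function $\Psi(x,t)-\Psi(0,t)$ is divisible by $x^{\beta_p}$.
\end{enumerate}
\end{prop}

\proof
Let $\theta=x\partial_x+y\partial_y$ and consider
$$W=Q\,\theta P-P\,\theta Q=Q\,\theta F_i-F_i\,\theta Q.$$
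If $\sigma$ is an irreducible factor of $F_i$ of multiplicity $e$, then $\sigma^{e-1}$ divides $W$. If $\sigma$ is a line through $p$, then $\theta\sigma=\sigma$ and hence $\sigma^e$ divides $W$. The lines not through $p$ are units at $p$, and distinct members have no common component. Therefore
\begin{equation}
\label{eqdiv}
\prod_{i=1}^j\frac{F_i}{N_i}\ \text{ divides }\ W\ \text{ in the local ring at }p.
\end{equation}

By \eqref{eqhyp} we can choose real numbers $0<\kappa_i<1-1/\mu_i$ with sum $2$. The length element
$$\frac{|d\tau|}{\prod_i|\tau-\tau_i|^{\kappa_i}}$$
is smooth at infinity and has conical singularities at the points $\tau_i$. So it defines a distance on $\PP^1$ which induces the usual topology. For $z\in\C^2$ small and non-zero, the speed of the path $s\mapsto\Psi(e^sz)$ at $s=0$ is
$$\frac{|W|}{\prod_i|F_i|^{\kappa_i}}\leq C\prod_i|F_i|^{1-1/\mu_i-\kappa_i}\leq C'|z|^{\epsilon},$$
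for some positive constants $C,C',\epsilon$. Here we used \eqref{eqdiv} and the fact that $|F_i|^{1/\mu_i}/|N_i|$ is bounded.

It follows that $\Psi(e^sz)$ has a limit as $s\to-\infty$, uniformly for $z$ on a small sphere. This limit is continuous in $z$ and equals $P_a(z)/Q_a(z)$ for general $z$, so it depends only on the complex line spanned by $z$. Hence $\Psi$ extends continuously to the blow-up of $p$. On the other hand, a common zero of $P_a$ and $Q_a$ gives, in a suitable chart, an isolated common zero of $P(x,xt)/x^a$ and $Q(x,xt)/x^a$. The quotient $\Psi$ has no limit at such a point. This proves (i).

The first inequality in (ii) follows from (i). For the second one, let $n_i$ be the initial form of $N_i$ at $p$. Then $n_i^{\mu_i}$ divides $P_a-\tau_iQ_a$, and so $n_i^{\mu_i-1}$ divides the Jacobian determinant of $P_a,Q_a$. By (i), this determinant is a non-zero form of degree $2a-2$, and the forms $n_i$ are pairwise coprime.

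Finally, $W$ has multiplicity at least $ja-\sum\nu_i$ at $p$, by \eqref{eqdiv}. In the chart $(x,t)$ we have $\theta=x\partial_x$. Hence $x\partial_x\Psi=W/Q^2$ vanishes to order at least $\beta_p$ along $x=0$, which gives (iii).
\endproof

\section{On the inflection points of a multiple component}

The following result is the key step in the proof of Theorem \ref{thmmain}.

\begin{thm}
\label{thmflex}
Assume that \eqref{eqhyp} holds and that $F_i$ is not completely reducible. Then there is a base point $p$ at which $\nu_i\geq1$ and $\beta_p\leq3$.
\end{thm}

Since the components of $F_i$ may be singular, or tangent to each other, we need a lemma on Puiseux series. Orders are taken with respect to $x$.

\begin{lem}
\label{lemPuiseux}
Let $\Phi(x,t)$ be holomorphic near the origin, with $\Phi(0,t)$ not identically zero, and assume that $x^\beta$ divides $\Phi(x,t)-\Phi(0,t)$. Write
$$\Phi=u(x,t)\,t^w\prod_{l=1}^M(t-t_l(x))^{e_l},$$
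where $u$ is a unit, $w\geq0$, $e_l\geq1$, and the $t_l$ are distinct non-zero Puiseux series of positive order. If $M\geq1$ and $\gamma=\min_l\ord t_l$, then $M\gamma\geq\beta$.
\end{lem}

\proof
For an integer $r\geq1$, and for $x$ small, we have
$$\sum_le_lt_l(x)^r=\frac1{2\pi i}\oint t^r\,\frac{\partial_t\Phi(x,t)}{\Phi(x,t)}\,dt,$$
the integral being over a fixed small circle around $t=0$. The right hand side vanishes at $x=0$, so it is divisible by $x^\beta$.

Let $c_1,\dots,c_{M'}$ be the distinct leading coefficients of the series $t_l$ of order $\gamma$. The coefficient of $x^{r\gamma}$ on the left hand side is $\sum_qb_qc_q^r$, for some positive integers $b_q$ independent of $r$. By the Vandermonde determinant, it is non-zero for some $r\leq M'\leq M$. For this $r$ we get $r\gamma\geq\beta$.
\endproof

\begin{proof}[Proof of Theorem \ref{thmflex}]
Put $\mu=\mu_i$, and let $C:\sigma=0$ be a component of $F_i$ of degree $s\geq2$ and of multiplicity exactly $\mu$. Consider the restriction to $C$ of
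$$\Theta=\Hess(\sigma)^{\mu}\Big(\frac{F_i}{\sigma^\mu Q}\Big)^3,$$
where $\Hess(\sigma)$ is the determinant of the $3\times3$ Hessian matrix. This restriction is not identically zero, because $C$ is not a line. It is homogeneous of degree
$$3\mu(s-2)-3\mu s=-6\mu.$$
Thus it is a non-zero rational section of a line bundle of negative degree on the normalization of $C$, and so it has a pole on some branch of $C$. This branch is centered at a point $p$ where $Q=0$, that is, at a base point. Clearly $\nu_i\geq1$ at $p$. It is now enough to show that on this branch
\begin{equation}
\label{eqord}
\ord\Theta\geq\mu(\beta_p-4).
\end{equation}

Choose the affine coordinates at $p$ so that the branch is tangent to $y=0$. By Proposition \ref{proplocal}, the function $\Phi=F_i/Q=\Psi-\tau_i$ is holomorphic near the point $x=t=0$ of the blow-up, and Lemma \ref{lemPuiseux} applies to it with $\beta=\beta_p$. We may assume that our branch is $y=xt_1(x)$, so that $e_1=\mu$. The only line whose strict transform contains the point $x=t=0$ is given by $t=0$. Hence all the series $t_l$ belong to non-linear components of $F_i$. By the definition of the index, $e_l\geq\mu$ for all $l$.

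Along the branch one has the classical formula
$$\Hess(\sigma)=(s-1)^2\,\sigma_y^3\,\frac{d^2y}{dx^2}.$$
It follows that, up to a non-zero constant, $\Theta=(d^2y/dx^2)^\mu\,L^3$, where
$$L=\sigma_y^\mu\,\frac{F_i}{\sigma^\mu Q}=\lim_{y\to xt_1}\frac{\Phi}{(y-xt_1)^\mu}
=u(x,t_1)\,x^{-\mu}\,t_1^w\prod_{l=2}^M(t_1-t_l)^{e_l}.$$
We have $\ord(d^2y/dx^2)\geq\gamma-1$ and $\ord L\geq-\mu+\mu(M-1)\gamma$. Therefore
$$\ord\Theta\geq\mu\big((3M-2)\gamma-4\big)\geq\mu(M\gamma-4),$$
and \eqref{eqord} follows from Lemma \ref{lemPuiseux}.
\end{proof}

\begin{rk}
\label{rkex}
Finite indices do occur under the assumption \eqref{eqhyp}. Let $\varepsilon$ be a primitive fifth root of unity, and set
$$G_r=\prod_{l=0}^4\Big(rz-\frac{\varepsilon^lx+\varepsilon^{-l}y}2\Big)
=r^5z^5-\frac54r^3xyz^3+\frac5{16}rx^2y^2z-\frac{x^5+y^5}{32}.$$
For $r=\cos(2\pi/5)$ and $r'=\cos(4\pi/5)$ these are the diagonals and the sides of a regular pentagon, and
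$$G_r-G_{r'}=\frac5{16}(r-r')\,z\,(xy-z^2)^2.$$
The indices are $\infty,\infty,2$. At the five vertices one has $a_p=2$ and $\beta_p=1$, and \eqref{eqord} is an equality.
\end{rk}

\section{The number of special members}

We first treat the completely reducible case. The next statement is the well known uniqueness problem for multinets with four classes, see \cite{PY}; for nets, a proof by different means was proposed in \cite{BK}. It is only a tool here and we claim no priority for it, but we give a full proof.

We use the following consequence of the Kempf--Ness theorem, see \cite[\S 2.2]{dBP}. Consider finitely many lines $L\subset\PP^2$ with weights $w_L>0$, of total weight $w$. Assume that each line has weight $<w/3$, and that the lines through any point have total weight $<2w/3$. Then there is a Hermitian product on the space of linear forms such that
\begin{equation}
\label{eqbal}
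\sum_Lw_L\Pi_L=\frac w3\,I,
\end{equation}
where $\Pi_L$ is the orthogonal projection onto the span of an equation of $L$.

\begin{prop}
\label{propHesse}
A primitive pencil of degree $k\geq2$ with four completely reducible members is the Hesse pencil, up to a projective transformation.
\end{prop}

\proof
Let $\A_i$ be the set of lines in $F_i$, for $1\leq i\leq4$, each weighted by its multiplicity. Each $\A_i$ has weight $k$. Two lines from different sets $\A_i$ meet at a base point $p$. By Proposition \ref{proplocal} (i), the lines of $\A_i$ through $p$ have weight $a_p$ for every $i$. Hence $\sum_{p\in L}a_p=k$ for each of our lines $L$, and $\sum_pa_p^2=k^2$.

Let $p$ be a base point. Since the pencil is primitive and $k\geq2$, one of our lines, say $L$, does not contain $p$. The lines through $p$ in the three sets not containing $L$ meet $L$ in distinct base points, and so $3a_p\leq k$. Thus any point has weight at most $4k/3$, and any line has weight at most $k$. Therefore \eqref{eqbal} holds for some Hermitian product, with $w=4k$.

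Set $S_i=\sum_{L\in\A_i}w_L\Pi_L$. Since $\tr S_i=k$, we have $\tr S_i^2\geq k^2/3$, and hence
\begin{equation}
\label{equp}
\sum_{i\ne i'}\tr(S_iS_{i'})=\frac{16k^2}3-\sum_i\tr S_i^2\leq4k^2.
\end{equation}
Let $S_{i,p}$ be the part of $S_i$ coming from the lines through a base point $p$. The operator $S_p=\sum_iS_{i,p}$ has rank two and trace $4a_p$, while $\tr S_{i,p}^2\leq a_p^2$. Hence
\begin{equation}
\label{eqlow}
\sum_{i\ne i'}\tr(S_{i,p}S_{i',p})=\tr S_p^2-\sum_i\tr S_{i,p}^2\geq8a_p^2-4a_p^2=4a_p^2.
\end{equation}
The sum over $p$ of the left hand sides in \eqref{eqlow} is the left hand side of \eqref{equp}. So equality holds everywhere. This means that $S_i=(k/3)I$, that $S_p$ is scalar on its image, and that each $S_{i,p}$ has rank one. In particular, the initial form of $F_i$ at $p$ is the $a_p$-th power of a linear form. Three such powers of pairwise independent forms are linearly dependent only if $a_p=1$. Hence all the numbers $a_p$ and all the weights are equal to $1$.

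Let $v_1,\dots,v_4$ be unit equations of the four lines through $p$, with $v_i$ from $\A_i$, and put
$$\Delta_{ii'}=|v_i\wedge v_{i'}|^2=1-|\langle v_i,v_{i'}\rangle|^2.$$
As $S_p$ acts by $2$ on its image, we have $\sum_{i'}\Delta_{ii'}=2$ for each $i$. This gives $\Delta_{12}=\Delta_{34}$, $\Delta_{13}=\Delta_{24}$ and $\Delta_{14}=\Delta_{23}$. So the ratios $\Delta_{12}:\Delta_{13}:\Delta_{14}$ are moduli of cross-ratios of the four lines. These are the cross-ratios of $\tau_1,\dots,\tau_4$, and therefore the numbers $\Delta_{ii'}$ do not depend on $p$. From $\tr(S_iS_{i'})=k^2/3$ we now get $\tr(\Pi_L\Pi_{L'})=1/3$ whenever $L$ and $L'$ lie in different sets $\A_i$.

Let $V_i$ be the real span of the operators $\Pi_L-I/3$ for $L\in\A_i$. We have just shown that $V_1,\dots,V_4$ are pairwise orthogonal in the $8$-dimensional space of traceless Hermitian operators. Since $S_i=(k/3)I$, the $\Pi_L$ with $L\in\A_i$ span $V_i\oplus\R I$, and $\A_i$ contains three non-concurrent lines. Hence $\dim V_i\geq2$, and so $\dim V_i=2$ for all $i$. The projections of these three lines then span $V_i\oplus\R I$. A linear combination of them has rank one only if it has a single term, so $\A_i$ contains no further line.

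Thus $k=3$, and $\cP$ is a pencil of cubics containing four triangles. It is classical that the only such pencil is the Hesse pencil; equivalently, there is only one $(4,3)$-net, see \cite{St}.
\endproof

\begin{proof}[Proof of Theorem \ref{thmmain}]
(i) Suppose that $\cP$ has five special members, and take $j=5$. Then \eqref{eqhyp} holds. Let $p$ be a base point at which some $\nu_i\geq1$. Proposition \ref{proplocal} (ii) gives $a\geq2$ and $\sum\nu_i\leq2a-2$, and hence
$$\beta_p\geq3a-(2a-2)\geq4.$$
By Theorem \ref{thmflex}, the five members are completely reducible. This contradicts Proposition \ref{propHesse}, since the Hesse pencil has only four singular members.

(ii) Again \eqref{eqhyp} holds. At a base point where some $\nu_i\geq1$, Proposition \ref{proplocal} (ii) now gives $a\geq3$ and $\sum\nu_i\leq a-1$. Hence
$$\beta_p\geq2a-(a-1)\geq4.$$
By Theorem \ref{thmflex} the four members are completely reducible, and Proposition \ref{propHesse} applies.

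(iii) Suppose that $4/\delta<\mu_j<\infty$. Then $1/\mu_j<\delta$, which is \eqref{eqhyp}. At a base point where $\nu_j\geq1$, the inequalities $\nu_i\leq a/\mu_i$ give
$$\beta_p\geq\delta a-\nu_j\geq(\delta\mu_j-1)\nu_j>3.$$
This contradicts Theorem \ref{thmflex}.
\end{proof}

\section{Milnor fibers and translated components}

Let $Y$ be a smooth projective compactification of $F$ to which $h$ extends. The restriction $H^1(Y,\C)\to H^1(F,\C)$ is injective, and its image is the sum of the eigenspaces $H^1(F,\C)_\lambda$ with $\lambda\ne1$, see \cite{BDS,DP}. We call a subspace $V\subset H^0(Y,\Omega^1_Y)$ \emph{isotropic} if $\omega\wedge\omega'=0$ for all $\omega,\omega'\in V$. A map from $F$ to a curve is not assumed to be compatible with the monodromy, so we start with the following.

\begin{lem}
\label{lemstable}
If $H^0(Y,\Omega^1_Y)$ contains an isotropic subspace of dimension $g$, then it contains one of the same dimension which is stable under $h^*$.
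\end{lem}

\proof
Let $\omega\ne0$ be an eigenvector of $h^*$ in $H^0(Y,\Omega^1_Y)$. Its pull-back by the multivalued map $v\mapsto v/f(v)^{1/d}$ has the form $f^{\alpha-1}\eta$, with $\eta$ a rational $1$-form on $\C^3$, regular outside $f=0$. Here $\alpha\in(0,1)$ is a rational number whose denominator is the order of the eigenvalue. By \eqref{eqXYZ} we have $\alpha\geq1/5$.

Over a general point of a line $\ell=0$ of $\A$, the covering $F\to U$ is compactified by $\ell=\xi^d$. There $\omega$ has a local holomorphic primitive which is an eigenfunction, and so $\omega=d(\ell^\alpha G)$, with $G$ holomorphic near that point of $\PP^2$. It follows that $\eta$ is a polynomial form, with coefficients of degree $(1-\alpha)d-1$. It defines a foliation of $\PP^2$ of degree $r\leq(1-\alpha)d-2$, for which all the lines of $\A$ are invariant. These lines are not concurrent, so the foliation is not a pencil of lines. Its inflection divisor is then a curve of degree $3r$ containing all the invariant lines, see \cite{Pe}. Hence $d\leq3r$, and $\alpha<2/3$.

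Thus $H^0(Y,\Omega_Y^1)$ is graded by numbers $\alpha\in[1/5,2/3)$. The sums $\alpha+\alpha'$ lie in an interval of length less than $1$, so different sums correspond to different eigenvalues of $h^*$ on $2$-forms. Therefore the action of $\C^*$ with weight $d\alpha$ on the piece of degree $\alpha$ preserves the relation $\omega\wedge\omega'=0$. The isotropic subspaces of dimension $g$ form a non-empty projective variety on which $\C^*$ acts. A fixed point is a graded subspace, and hence it is stable under $h^*$.
\endproof

\begin{proof}[Proof of Theorem \ref{thmMilnor}]
Let $V$ be an isotropic subspace of dimension at least $2$, stable under $h^*$. By the theorem of Castelnuovo and de Franchis, there is a morphism $Y\to B$ with connected fibers onto a smooth curve, such that the forms in $V$ come from $B$. The fibers are the leaves of the foliation defined by $V$, so $h$ induces an automorphism of $B$, say of order $N$. The quotient of $B$ by it is dominated by $U$, and hence it is $\PP^1$. We get a rational map $\PP^2\dashrightarrow\PP^1$. Its general fiber is the image of a general fiber of $Y\to B$, so the corresponding pencil $\cP$ is primitive.

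Let $F_1,\dots,F_j$ be the members of $\cP$ over the branch points of the cyclic covering $B\to\PP^1$. Since $B$ has genus at least $2$, we have $j\geq3$. The function fields of $B$ and $U$ generate the unique extension of $\C(U)$ of degree $N$ inside $\C(F)$. By Kummer theory,
\begin{equation}
\label{eqKummer}
f=R^N\prod_{i=1}^jF_i^{c_i},\qquad 0<c_i<N,\qquad\sum_ic_i\equiv0\pmod N,
\end{equation}
for some homogeneous rational function $R$. The ramification index at the $i$-th branch point is $r_i=N/\gcd(N,c_i)\geq2$.

By \eqref{eqKummer}, every line of $\A$ is a component of some $F_i$. Moreover, a component of $F_i$ of multiplicity $e$ satisfies $c_ie\equiv1\pmod N$ if it belongs to $\A$, and $c_ie\equiv0\pmod N$ otherwise. Thus $F_i$ is special, of index $\mu_i\geq r_i$. As $\A$ is essential, $\cP$ has degree at least $2$, and Theorem \ref{thmmain} (i) gives $j\leq4$.

In $H^1(B,\C)$, each primitive $N$-th root of unity has multiplicity $j-2$, and every other eigenvalue has multiplicity at most $j-2$. In particular $N\leq5$, by \eqref{eqXYZ}.

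To prove (i), take for $V$ the $(-1)$-eigenspace in $H^0(Y,\Omega_Y^1)$, so that $\dim H^1(F,\C)_{-1}=2\dim V$. The product of two forms in $V$ is an invariant holomorphic $2$-form. It vanishes because $Y/\langle h\rangle$ is a rational surface, and so $V$ is isotropic. If $\dim V\geq2$, the above discussion gives $2\dim V\leq j-2\leq2$, which is absurd.

To prove (ii), note that the forms coming from a curve of genus $g\geq2$ span an isotropic subspace of dimension $g$. By Lemma \ref{lemstable} we can choose $V$ with $\dim V=g$. Then $g\leq g(B)$, and
$$2g(B)-2=N\Big(j-2-\sum_i\frac1{r_i}\Big)\leq N(j-2)-j.$$

If $j=3$, this forces $N=5$ and $g=g(B)=2$, which is the second alternative in (ii).

If $j=4$, it forces $N\geq3$. Suppose that some $r_i$ is equal to $2$. Then $N=4$ and $c_i=2$. The number of odd exponents in \eqref{eqKummer} is even and non-zero, so exactly two exponents are equal to $2$. The two corresponding members contain no line of $\A$, and hence they are squares. But then every member of $\cP$ factors, which contradicts primitivity. So all $r_i\geq3$, and $\cP$ is the Hesse pencil by Theorem \ref{thmmain} (ii). Its special members are its four triangles. Their twelve lines have multiplicity one, so they all belong to $\A$, and $\A$ is the Hesse arrangement.

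Conversely, let $\A$ be the Hesse arrangement. Then $(P,Q)$ maps $F$ onto a dense subset of the curve $\prod_{i=1}^4(u-\tau_iv)=1$, whose projective closure is a smooth quartic, of genus $3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmtrans}]
The map $\Psi$ is defined by a primitive pencil $\cP$. A pencil of lines has no multiple fibers, so we may assume that $\cP$ has degree at least $2$. The members over $\PP^1\setminus S$ are supported on $\A$, and so at least two members are completely reducible. The member over a point $c\in S$ with $m_c\geq2$ is special, of index at least $m_c$. By Theorem \ref{thmmain} (i), there are at most two such points $c$.

Apply Theorem \ref{thmmain} (iii) to two members over $\PP^1\setminus S$, followed by the member over $c$. Here $\delta=1$, so either $m_c\leq4$ or this member is completely reducible.

Suppose now that $\cP$ has only two completely reducible members. If there is at most one multiple fiber, we have just shown that $|T(\Psi)|\leq4$. If there are two, apply Theorem \ref{thmmain} (iii) to all four special members, with either multiple fiber in the last place. Then $\delta\geq3/2$, and hence $m_c\leq8/3$ for both. So $T(\Psi)\simeq(\Z/2\Z)^2$, and again $|T(\Psi)|\leq4$.
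\end{proof}

\begin{rk}
\label{rkopen}
(i) We do not know whether the assumption on the indices in Theorem \ref{thmmain} (ii) can be dropped. When all four indices are equal to $2$, the inequality \eqref{eqhyp} becomes an equality, and the method says nothing about the double components. This is the case which matters for deciding which arrangements have the eigenvalue $-1$.

\noindent (ii) We know no example of the second alternative in Theorem \ref{thmMilnor} (ii), and the conjecture in \cite{PS} predicts that there is none. By the above proof, an example would come from a primitive pencil with three special members of index at least $5$.
\end{rk}

\end{document}
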